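\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\F{\mathcal{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathsf{Q}}
\def\M{\mathbb{M}}
\DeclareMathOperator{\Spec}{Spec}
\tikzset{marked/.style={inner sep=0.5mm,circle,draw,fill=black!50}}

\title{Locally acyclic cluster algebras, one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Muller's theorem that a locally acyclic cluster algebra equals its upper cluster algebra and is finitely generated and integrally closed. The proof assumes only the Laurent phenomenon. It looks at the variables of one seed which lie in one prime ideal, and it needs no induction on rank, no refinement of covers, and no prior result on acyclic cluster algebras.

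The same argument yields local equations, from which we read off the complete intersection property, regularity in full rank, and the extension of the Weil--Petersson form. We also reprove Muller's local acyclicity theorems for marked surfaces, using one maximal collection of arcs in place of the Banff algorithm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cluster algebras}

A seed determines two subrings of a field of rational functions. The \emph{cluster algebra} $\A$ of Fomin and Zelevinsky \cite{FZ02} is generated by the variables which can be reached by mutation. The \emph{upper cluster algebra} $\U$ of Berenstein, Fomin and Zelevinsky \cite{BFZ05} consists of the functions which are Laurent polynomials in every cluster. One always has $\A\subseteq\U$, but the inclusion can be strict, and $\A$ need not be finitely generated.

\subsection{Locally acyclic cluster algebras}

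Muller \cite{Mul13} calls $\A$ \emph{locally acyclic} if $\Spec\A$ is covered by the spectra of finitely many acyclic cluster algebras, each obtained from $\A$ by freezing variables (Definition \ref{defn: LA}). His main result is the following.

\begin{thm}[{\cite[Theorems 4.1, 4.2, 7.7 and 4.4]{Mul13}}]\label{thm: main}
Every locally acyclic cluster algebra $\A$ has the following properties.
\begin{enumerate}
\item $\A=\U$, and $\A$ is finitely generated and integrally closed.
\item $\A$ is locally a complete intersection.
\item If the exchange matrix has full rank, then $\mathbb{Q}\otimes\A$ is regular.
\item The Weil--Petersson form comes from a K\"ahler $2$-form on $\Spec\A$.
\end{enumerate}
\end{thm}

The heart of the theorem is part (1), whose entire proof is the two lemmas and the theorem of Section \ref{section: upper}. Each remaining part then takes a paragraph.

\subsection{Earlier proofs}

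The proof in \cite{Mul13} reduces to the theorems of \cite{BFZ05} on acyclic cluster algebras, where $\A=\U$ is proved under a coprimality hypothesis. Muller removed that hypothesis in \cite{Mul14}, which contains the simplest earlier proof of $\A=\U$ known to us. That proof compares $\A$ and $\U$ with the corresponding algebras of a freezing, uses transitivity of cluster localizations and of covers, and shows that $\A=\U$ descends from a cover. It then settles the case of a quiver without arrows, and reaches acyclic quivers by induction on rank. At each stage of the induction, the theorem for smaller freezings is needed in order to know that they are localizations at all. Finite generation is a separate gluing argument \cite[Theorem 4.2]{Mul13}.

Our simplification is that no localization has to be recognized as a cluster algebra. To show that $f\in\U$ lies in a ring $B$, it suffices to find, for each prime $P$ of $B$, a denominator for $f$ outside $P$. In a suitable seed, a monomial in the variables outside $P$ is such a denominator. The comparison of freezings, the calculus of covers and the induction all drop out. Moreover, the argument uses only finitely many elements of $\A$, so we may take $B$ to be the ring they generate. The single inclusion $\U\subseteq B$ then gives both $\A=\U$ and finite generation.

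The two lemmas we use are not new, although we prove them in full. Lemma \ref{lemma: vanishing} is the path-following argument of \cite[Lemma 5.3]{Mul13}; its consequence for acyclic seeds is recorded in \cite{GELS19} and \cite[Section 3]{LS23}. Lemma \ref{lemma: terms} is the comparison of coefficients in \cite[Proposition 3]{Mul14}, which Muller traces to \cite[Lemma 6.2]{BFZ05}. Inverting all the variables which do not vanish at a point is a device used in \cite{MRZ18}, where $\A=\U$ for acyclic seeds is an input. What we add is that these lemmas, applied in the subring $B$, already prove the theorem.

\subsection{Marked surfaces}

Working at one prime also shortens the treatment of the principal examples.

\begin{thm*}[\textbf{\ref{thm: surfaces}}]
Suppose each component of a marked surface $(\Sigma,\M)$ is a disc or has at least two marked points on its boundary. Then $\A(\Sigma,\M)$ is locally acyclic.
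\end{thm*}

This combines \cite[Theorems 10.5 and 10.6]{Mul13}, which are proved by the Banff algorithm, a cutting lemma for tagged triangulations, and three successive inductions. We keep the two local configurations of \cite[Lemmas 10.1 and 10.2]{Mul13} and replace the rest by one maximal choice. The idea of cutting an unpunctured surface into a polygon along non-vanishing arcs is due to Beyer and Muller \cite{BM25}; Tyler \cite{Tyl26} makes similar cuts in the presence of punctures.

\subsection{The structure of the paper}
\begin{enumerate}
\setcounter{enumi}{1}
\item \textbf{Preliminaries.} Notation, and the definition of local acyclicity.
\item \textbf{The upper cluster algebra.} The proof of part (1) of Theorem \ref{thm: main}.
\item \textbf{Local properties.} Parts (2)--(4), and a criterion for local acyclicity.
\item \textbf{Marked surfaces.} The criterion is checked for surfaces.
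\end{enumerate}

\section{Preliminaries}

As in \cite{Mul13}, we work over $\Z$ with skew-symmetric cluster algebras of geometric type, and frozen variables are inverted. For other settings, see Remark \ref{rem: general}.

\subsection{Seeds and mutation}\label{section: mutation}

An \textbf{ice quiver} $\Q$ has \textbf{mutable} vertices $1,\dots,m$ and \textbf{frozen} vertices $m+1,\dots,n$. It is given by a skew-symmetric integer matrix $(\Q_{ij})$, with $\Q_{ij}$ arrows $i\to j$ when $\Q_{ij}>0$. The first $m$ rows form the \textbf{exchange matrix}. A \textbf{seed} is an ice quiver together with a \textbf{cluster} $(a_1,\dots,a_n)$, which freely generates the field $\F=\mathbb{Q}(x_1,\dots,x_n)$. For mutable $i$, put
\[
\pi_i^+:=\prod_{\Q_{ij}>0}a_j^{\Q_{ij}},\qquad
\pi_i^-:=\prod_{\Q_{ij}<0}a_j^{-\Q_{ij}},\qquad
p_i:=\pi_i^++\pi_i^-,\qquad a_i':=\frac{p_i}{a_i}.
\]
\textbf{Mutation} at a mutable vertex $k$ replaces $a_k$ by $a_k'$, negates row and column $k$ of $\Q$, and adds $\frac12(|\Q_{ik}|\Q_{kj}+\Q_{ik}|\Q_{kj}|)$ to every other entry $\Q_{ij}$. In particular, if $\Q_{ik}=0$, then mutation at $k$ preserves row $i$ up to sign and does not change $p_i$.

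\subsection{Cluster algebras}

Fix a mutation class of seeds, and put $\Lambda:=\Z[a_{m+1}^{\pm1},\dots,a_n^{\pm1}]$. The \textbf{cluster algebra} $\A$ is the $\Lambda$-subalgebra of $\F$ generated by all the clusters. The \textbf{upper cluster algebra} $\U$ is the intersection, over all clusters, of the \textbf{Laurent rings} $\Lambda[a_1^{\pm1},\dots,a_m^{\pm1}]$. The Laurent phenomenon \cite[Theorem 3.1]{FZ02} states that $\A\subseteq\U$.

\subsection{Local acyclicity}

Let $J$ be a set of mutable vertices in a seed of $\A$, and put $a_J:=\prod_{j\in J}a_j$. Declaring $J$ to be frozen gives a new cluster algebra $\A'$. When $\A'=\A[a_J^{-1}]$, the open set $\Spec\A'\subseteq\Spec\A$ is called a \textbf{cluster chart}. The chart is \textbf{acyclic} if some seed of $\A'$ has no directed cycle of mutable vertices, and \textbf{isolated} if some seed of $\A'$ has no arrow between mutable vertices.

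\begin{defn}[\cite{Mul13}]\label{defn: LA}
$\A$ is \textbf{locally acyclic} if $\Spec\A$ is a finite union of acyclic cluster charts.
\end{defn}

Call $a_J$ a \textbf{breaker} of its seed if $J$ meets every directed cycle of mutable vertices. The element $a_J$ defining an acyclic chart is a breaker of some seed of $\A$, because the mutations leading to an acyclic seed of $\A'$ avoid $J$ and so leave $a_J$ unchanged. If such charts cover $\Spec\A$, no prime contains all of these elements. Hence a locally acyclic cluster algebra admits an identity
\begin{equation}\label{eq: unit}
1=c_1g_1+\dots+c_rg_r,\qquad c_t\in\A,\quad g_t\text{ a breaker of a seed }\mathbf{s}_t.
\end{equation}
This identity is all that we will use from the definition.

\section{The upper cluster algebra}\label{section: upper}

\subsection{Two lemmas}

Fix a seed. We identify a set of vertices with the subquiver it induces. The \textbf{vanishing set} of a prime ideal $P$ is $\{i : a_i\in P\}$.

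\begin{lemma}\label{lemma: vanishing}
Let $B\subseteq\A$ be a $\Lambda$-subalgebra containing $a_i$ and $a_i'$ for all mutable $i$, and let $S$ be the vanishing set of a prime $P$ of $B$. Then each vertex of $S$ is mutable, and it has an arrow to $S$ if and only if it has an arrow from $S$. In particular, if $S$ has no directed cycle, then $S$ has no arrows.
\end{lemma}
\begin{proof}
Frozen variables are units, so they are not in $P$. For $i\in S$ we have $\pi_i^++\pi_i^-=a_ia_i'\in P$, so $\pi_i^+\in P$ if and only if $\pi_i^-\in P$. As $P$ is prime, this is the stated equivalence. An arrow in $S$ can therefore be prolonged forever within the finite set $S$, which produces a directed cycle.
\end{proof}

\begin{lemma}\label{lemma: terms}
Let $S$ be a set of mutable vertices with no arrows, and put $R:=\Lambda[a_j^{\pm1} : j\notin S]$. Then $\U\subseteq R[a_i,a_i' : i\in S]$.
\end{lemma}
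\begin{proof}
Write $f\in\U$ as a sum of terms $r_ea^e$, with $e\in\Z^S$ and $r_e\in R$. Fix $e$, and mutate once at each vertex of $T:=\{i\in S : e_i<0\}$. Since $S$ has no arrows, the $p_i$ with $i\in S$ lie in $R$ and are unaffected by these mutations. So the new Laurent ring, which contains $f$, is spanned over $R$ by the elements
\[
\prod_{i\in T}(a_i')^{-d_i}\prod_{i\in S\smallsetminus T}a_i^{d_i}
\;=\;\Big(\prod_{i\in T}p_i^{-d_i}\Big)\,a^d,\qquad d\in\Z^S.
\]
The monomials $a^d$ are linearly independent over the fraction field of $R$, so $r_ea^e$ is an $R$-multiple of the element with $d=e$. For $d=e$, every exponent on the left is non-negative.
\end{proof}

\subsection{The proof of $\A=\U$}

\begin{thm}\label{thm: A=U}
Assume \eqref{eq: unit}. Let $B$ be the $\Lambda$-algebra generated by $c_1,\dots,c_r$ and the variables $a_i,a_i'$ of the seeds $\mathbf{s}_1,\dots,\mathbf{s}_r$. Then $B=\A=\U$.
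\end{thm}
\begin{proof}
We have $B\subseteq\A\subseteq\U$. Suppose that $f\in\U$ is not in $B$. Then the ideal $\{b\in B : bf\in B\}$ lies in a prime $P$ of $B$. By \eqref{eq: unit}, some $g_t$ is not in $P$. Since $g_t$ is a breaker, the vanishing set $S$ of $P$ in the seed $\mathbf{s}_t$ has no directed cycle. By Lemma \ref{lemma: vanishing}, it has no arrows. By Lemma \ref{lemma: terms}, there is a monomial $b$ in the variables $a_j$, $j\notin S$, such that $bf\in B$. But $b\notin P$, a contradiction.
\end{proof}

The ring $B$ is finitely generated by construction, and $\U$ is an intersection of Laurent rings, each integrally closed in $\F$. This proves Theorem \ref{thm: main}(1).

\begin{ex}
In an acyclic seed, the empty product $1$ is a breaker. Taking $1=1\cdot1$ for \eqref{eq: unit} gives $\A=\U=\Lambda[a_1,a_1',\dots,a_m,a_m']$. So the generators of \cite[Theorem 1.20]{BFZ05} come out of the same argument.
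\end{ex}

\section{Local properties}\label{section: local}

\subsection{Local equations}\label{section: equations}

Assume \eqref{eq: unit}, and let $P$ be a prime of $\A$. Choose a seed with a breaker outside $P$. By Lemma \ref{lemma: vanishing}, the vanishing set $S$ of $P$ in this seed has no arrows. Let $R$ be as in Lemma \ref{lemma: terms}, and let $g\notin P$ be the product of the mutable variables $a_j$ with $j\notin S$. We keep this notation throughout the section.

\begin{prop}\label{prop: equations}
We have
\[
\A[g^{-1}]=R[a_i,a_i' : i\in S]\;\simeq\;R[X_i,Y_i : i\in S]/\langle X_iY_i-p_i : i\in S\rangle,
\]
and the relations form a regular sequence.
\end{prop}
\begin{proof}
Lemma \ref{lemma: terms} gives $\A[g^{-1}]\subseteq R[a_i,a_i' : i\in S]$, and the reverse inclusion is clear. For $T\subseteq S$, the ring $R[X_i,Y_i : i\in T]/\langle X_iY_i-p_i : i\in T\rangle$ is spanned over $R$ by the monomials divisible by no $X_iY_i$. The map $X_i\mapsto a_i$, $Y_i\mapsto a_i'$ sends these to non-zero $R$-multiples of distinct monomials $a^d$, so it embeds this ring in $\F$. The case $T=S$ is the isomorphism. In general, we see that imposing the relations indexed by $T$ leaves a polynomial ring over a domain, in which each remaining relation is non-zero.
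\end{proof}

Since $R[X_i,Y_i : i\in S]$ is a regular ring, this proves Theorem \ref{thm: main}(2).

\subsection{Regularity}

The rank of the exchange matrix is the same in every seed \cite[Lemma 3.2]{BFZ05}. The following computation is the one in \cite[Lemma 7.4]{Mul13}.

\begin{proof}[Proof of Theorem \ref{thm: main}(3)]
Let $P$ have residue field of characteristic zero. For $i\in S$ we have $\pi_i^-\equiv-\pi_i^+$ modulo $P$. So for $j\notin S$,
\[
a_j\frac{\partial p_i}{\partial a_j}=\max(\Q_{ij},0)\,\pi_i^++\max(-\Q_{ij},0)\,\pi_i^-\equiv\Q_{ij}\,\pi_i^+\pmod P,
\]
where $a_j$ and $\pi_i^+$ are units of $R$. The rows of the exchange matrix indexed by $S$ are linearly independent and are zero in the columns indexed by $S$. Hence $(\partial p_i/\partial a_j)_{i\in S,\,j\notin S}$ has rank $|S|$ at $P$. Up to sign, this is a block of the Jacobian matrix of the $|S|$ relations in Proposition \ref{prop: equations}. By the Jacobian criterion, $\mathbb{Q}\otimes\A$ is smooth over $\mathbb{Q}$ at $P$, and hence regular there.
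\end{proof}

Smoothness also shows that the real and complex points of $\Spec\A$ form manifolds.

\subsection{The Weil--Petersson form}

This is the $2$-form
\[
\omega:=\sum_{i,j}\Q_{ij}\,\frac{da_i}{a_i}\wedge\frac{da_j}{a_j}\in\Omega^2_\F,
\]
which does not depend on the seed \cite{GSV05}. We must show that it lies in the image $N$ of $\Omega^2_\A\to\Omega^2_\F$. The acyclic case is due to Muller \cite{Mul12}.

\begin{proof}[Proof of Theorem \ref{thm: main}(4)]
The terms with $i,j\notin S$ are defined over $R$. For $i\in S$, put $y_i:=\pi_i^+/\pi_i^-\in R^\times$ and $w_i:=a_i'/\pi_i^-$, so that $y_i=a_iw_i-1$. The remaining terms add up to
\[
2\sum_{i\in S}\frac{da_i}{a_i}\wedge\frac{dy_i}{y_i}=2\sum_{i\in S}\frac{da_i\wedge dw_i}{y_i},
\]
which is defined over $\A[g^{-1}]$. So the ideal $\{b\in\A : b\omega\in N\}$ contains a power of $g$, and is not contained in $P$. As $P$ is arbitrary, $\omega\in N$.
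\end{proof}

\subsection{A criterion for local acyclicity}

The identity \eqref{eq: unit} also implies local acyclicity, so that nothing about cluster charts needs to be checked in examples.

\begin{thm}\label{thm: criterion}
For any cluster algebra $\A$, the following are equivalent.
\begin{enumerate}
\item $\A$ is locally acyclic.
\item The breakers generate the unit ideal of $\A$.
\item Every prime of $\A$ has, in some seed, a vanishing set with no directed cycle.
\item $\Spec\A$ is a finite union of isolated cluster charts.
\end{enumerate}
\end{thm}
\begin{proof}
We have seen that (1) implies (2), and (4) clearly implies (1). Both (2) and (3) say that each prime omits some breaker. Assume (2). Given $P$, freeze the mutable vertices outside $S$. The result is an isolated seed, whose mutations do not change the $p_i$. Its cluster algebra is therefore $R[a_i,a_i' : i\in S]=\A[g^{-1}]$. So every prime lies in an isolated chart, and finitely many charts suffice because $\Spec\A$ is quasi-compact.
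\end{proof}

Tree-type, finite-type and $A$-type charts are intermediate between isolated and acyclic ones, so this includes \cite[Theorem 6.5]{Mul13}.

\begin{rem}\label{rem: general}
Apart from the computation with $\omega$, skew-symmetry was used only through the fact that $\Q_{ij}>0$ exactly when $\Q_{ji}<0$, for mutable $i$ and $j$. The proofs therefore hold for skew-symmetrizable matrices, once the symmetrizing factors are inserted in $\omega$. Theorem \ref{thm: A=U} and its proof also hold for coefficients in a semifield $\mathbb{P}$, as in \cite{Mul14}. In that case $\Lambda=\Z\mathbb{P}$, and the monomials $\pi_i^\pm$ are multiplied by units of $\Lambda$.
\end{rem}

\section{Marked surfaces}

\subsection{Cluster algebras of marked surfaces}

A \textbf{marked surface} $(\Sigma,\M)$ is a compact oriented surface with a finite set of marked points meeting every boundary circle. Interior marked points are \textbf{punctures}. Every component will have non-empty boundary, and as usual we exclude unpunctured monogons and digons and once-punctured monogons.

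We need only ordinary, untagged arcs. Every compatible collection $C$ of arcs extends to an ideal triangulation. Cutting along $C$ gives a marked surface whose arcs are the arcs of $\Sigma$ which are compatible with $C$ and not in $C$.

The quiver $\Q_\Delta$ of an ideal triangulation $\Delta$ is defined as follows \cite[Definition 4.1]{FST08}. Join the sides of each triangle which is not self-folded by a clockwise $3$-cycle. Give the folded side of each self-folded triangle the same arrows as the loop enclosing it. Then delete the boundary segments and cancel $2$-cycles.

We use the following standard fact about the cluster algebra $\A(\Sigma,\M)$ (\cite[Theorem 7.11]{FST08}, \cite[Theorem 6.1]{FT18}). There is a cluster variable $x_\alpha$ for each arc $\alpha$, such that $(\Q_\Delta,\{x_\alpha\}_{\alpha\in\Delta})$ is a seed for every ideal triangulation $\Delta$.\footnote{A loop enclosing a single puncture is assigned the variable of the notched radius inside it. Frozen vertices may be added; they never lie in a vanishing set, so they play no role below.}

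\subsection{Local acyclicity}

\begin{thm}\label{thm: surfaces}
Suppose each component of $(\Sigma,\M)$ is a disc (possibly punctured) or has at least two marked points on its boundary. Then $\A(\Sigma,\M)$ is locally acyclic.
\end{thm}

The hypothesis holds whenever $\Sigma$ embeds in a disc, since a planar component is a disc or has at least two boundary circles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
  \fill[black!10] (-1,-1) rectangle (3,1);
  \draw[thick] (-1,-1) -- (3,-1);
  \draw[thick] (-1,1) -- (3,1);
  \draw (0,-1) -- (2,1);
  \draw (2,-1) -- (2,1);
  \draw (0,-1) -- (0,1);
  \node[marked] at (0,-1) {};
  \node[marked] at (2,-1) {};
  \node[marked] at (0,1) {};
  \node[marked] at (2,1) {};
  \node at (.8,.2) {$\beta$};
  \node at (2.35,0) {$\alpha_1$};
  \node at (-.35,0) {$\alpha_2$};
  \node at (1,-1.25) {$\epsilon_1$};
  \node at (1,1.25) {$\epsilon_2$};
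\end{scope}
\begin{scope}[xshift=6.5cm]
  \draw[fill=black!10] (0,0) ellipse (1.9 and 1);
  \draw (0,-1) -- (0,1);
  \draw (0,-1) -- (-1.1,0) -- (0,1);
  \draw (0,-1) -- (1.1,0) -- (0,1);
  \node[marked] at (0,-1) {};
  \node[marked] at (0,1) {};
  \node[marked] at (-1.1,0) {};
  \node[marked] at (1.1,0) {};
  \node at (0,-1.25) {$u$};
  \node at (0,1.25) {$v$};
  \node at (-2.2,0) {$\gamma_0$};
  \node at (.25,0) {$\gamma_1$};
  \node at (2.2,0) {$\gamma_2$};
  \node at (-.95,-.5) {$\rho_1$};
  \node at (-.95,.5) {$\sigma_1$};
  \node at (.95,-.5) {$\rho_2$};
  \node at (.95,.5) {$\sigma_2$};
\end{scope}
\end{tikzpicture}
\caption{The arcs used in Step 1 (left) and Step 2 (right)}
\label{fig: arcs}
\end{figure}

\begin{proof}
Fix a prime $P$. Say that an arc $\alpha$ \emph{vanishes} if $x_\alpha\in P$; boundary segments never vanish. By Theorem \ref{thm: criterion}, it suffices to find a triangulation with no directed cycle of vanishing arcs. The components can be triangulated separately, so we treat $\Sigma$ as connected.

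Let $C$ be maximal among the compatible collections of non-vanishing arcs whose complement is connected, and let $\Sigma'$ be the surface cut along $C$. By maximality,
\begin{equation}\label{eq: maximal}
\text{every non-separating arc of $\Sigma'$ vanishes.}
\end{equation}
No boundary segment of $\Sigma'$ vanishes. Each cut adds two boundary segments, so either $\Sigma'$ has at least two boundary marked points, or $C$ is empty and $\Sigma$ is a punctured monogon.

\emph{Step 1: $\Sigma'$ is a disc.} Otherwise, there is a non-separating arc $\beta$ between two distinct boundary marked points of $\Sigma'$: take one joining two boundary circles, or one running over a handle. Cut along $\beta$, and orient the boundary of the resulting connected surface. Because the endpoints of $\beta$ are distinct, its two copies $\beta_1,\beta_2$ are followed by distinct boundary segments $\epsilon_1,\epsilon_2$ of $\Sigma'$. For $t=1,2$, let $\alpha_t$ cut off a triangle with sides $\beta_t$ and $\epsilon_t$ (Figure \ref{fig: arcs}). The cut surface has at least four boundary segments, so $\alpha_1$ and $\alpha_2$ are arcs in it, possibly equal. Neither separates $\Sigma'$, since the triangle it cuts off is glued back to the rest along $\beta$. By \eqref{eq: maximal}, the arcs $\beta,\alpha_1,\alpha_2$ all vanish.

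Extend $C\cup\{\beta,\alpha_1,\alpha_2\}$ to a triangulation of $\Sigma$. None of these arcs separates $\Sigma$, so none encloses a self-folded triangle. The two triangles at $\beta$ have sides $(\beta,\epsilon_t,\alpha_t)$ in the same cyclic order. Thus the neighbors of $\beta$ in one direction are $\alpha_1,\alpha_2$, which vanish, and its neighbors in the other direction are among $\epsilon_1,\epsilon_2$, which do not. This contradicts Lemma \ref{lemma: vanishing}.

\emph{Step 2: the triangulation.} Suppose the disc $\Sigma'$ has $k\geq0$ punctures and at least two boundary marked points. Let $\gamma_0$ be a boundary segment, with endpoints $u$ and $v$. Draw $\gamma_1,\dots,\gamma_k$ from $u$ to $v$ so that $\gamma_{i-1}$ and $\gamma_i$ bound a digon containing only the $i$th puncture. Inside this digon, join the puncture to $u$ and $v$ by arcs $\rho_i$ and $\sigma_i$. The region beyond $\gamma_k$, if there is one, is an unpunctured polygon; triangulate it by a fan of diagonals from one vertex. Together with $C$, this triangulates $\Sigma$. No arc outside $C$ is a folded side, so the arrows between such arcs come from their common triangles.

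The arcs $\rho_i$ and $\sigma_i$ vanish by \eqref{eq: maximal}, and the two arrows between them cancel. Apart from arcs of $C$, each of them has only the neighbors $\gamma_{i-1}$ and $\gamma_i$, in opposite directions (boundary segments being omitted). Since $\gamma_0$ does not vanish, Lemma \ref{lemma: vanishing} shows in turn that $\gamma_1,\dots,\gamma_k$ do not vanish. Hence $\rho_i$ and $\sigma_i$ have no vanishing neighbors. Every other vanishing arc belongs to the fan, whose quiver is a path. So there is no directed cycle of vanishing arcs.

\emph{Step 3: $\Sigma'$ is not a monogon.} A monogon has $k\geq2$ punctures. Carry out Step 2 with $u=v$ for the first $k-1$ of them. Then $\gamma_{k-1}$ encloses the last puncture, and a folded side $\rho_k$ completes the triangulation. As before, $\gamma_{k-2}$ does not vanish, while $\rho_{k-1}$ and $\rho_k$ do. So $\rho_{k-1}$ has the vanishing neighbor $\rho_k$ in one direction and none in the other, contradicting Lemma \ref{lemma: vanishing}.
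\end{proof}

\begin{thebibliography}{GELS19}

\bibitem[BFZ05]{BFZ05}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Cluster algebras. III. Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[BM25]{BM25}
J.~Beyer and G.~Muller, \emph{Deep points of cluster algebras}, Int. Math. Res. Not. (2025), arXiv:2403.15589.

\bibitem[FST08]{FST08}
S.~Fomin, M.~Shapiro, and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. I. Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[FT18]{FT18}
S.~Fomin and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. II. Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018), arXiv:1210.5569.

\bibitem[FZ02]{FZ02}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras. I. Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[GELS19]{GELS19}
A.~Garcia Elsener, P.~Lampe, and D.~Smertnig, \emph{Factoriality and class groups of cluster algebras}, Adv. Math. \textbf{358} (2019), arXiv:1712.06512.

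\bibitem[GSV05]{GSV05}
M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{Cluster algebras and Weil--Petersson forms}, Duke Math. J. \textbf{127} (2005), 291--311.

\bibitem[LS23]{LS23}
T.~Lam and D.~E. Speyer, \emph{Cohomology of cluster varieties. II. Acyclic case}, J. Lond. Math. Soc. (2023), arXiv:2111.12759.

\bibitem[MRZ18]{MRZ18}
G.~Muller, J.~Rajchgot, and B.~Zykoski, \emph{Lower bound cluster algebras: presentations, Cohen--Macaulayness, and normality}, Algebr. Comb. \textbf{1} (2018), arXiv:1508.02314.

\bibitem[Mul12]{Mul12}
G.~Muller, \emph{The Weil--Petersson form on an acyclic cluster variety}, Int. Math. Res. Not. (2012), arXiv:1103.2341.

\bibitem[Mul13]{Mul13}
G.~Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. \textbf{233} (2013), 207--247, arXiv:1111.4468.

\bibitem[Mul14]{Mul14}
G.~Muller, \emph{$\mathcal{A}=\mathcal{U}$ for locally acyclic cluster algebras}, SIGMA \textbf{10} (2014), 094, arXiv:1308.1141.

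\bibitem[Tyl26]{Tyl26}
M.~J. Tyler, \emph{Locally acyclic surface type and finite type cluster algebras have no mysterious points}, preprint (2026), arXiv:2608.21272.

\end{thebibliography}

\end{document}
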